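\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\wl}{w\ell}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[On a problem of Woods]{On a problem of Woods about extremally
disconnected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $V=L$, then there is a normal, locally compact, extremally
disconnected space which is not paracompact if and only if there is a weakly
compact cardinal. The example at a weakly compact cardinal is due to Kunen and
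Parsons, and we show that in $L$ no example has Lindel\"of degree below the first
such cardinal. Consequently, no example can be constructed in ZFC. This settles
a problem that goes back to Woods and is listed by Hart and van Mill.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{kupa}, Kunen and Parsons proved that for a weakly compact cardinal
$\theta$ the space $\beta\theta\setminus U(\theta)$ of non-uniform ultrafilters
on $\theta$ is normal. Being open in $\beta\theta$, this space is locally compact
and extremally disconnected, i.e., its open sets have open closures. It is
countably compact and not compact, and so it is not paracompact. Woods asked
whether a normal, locally compact, extremally disconnected space that is not
paracompact can be found in ZFC. The problem is discussed by van Douwen
\cite{vd} and is included in the lists of Hart and van Mill \cite{hvm1,hvm2}.

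There is evidence on both sides. Van Douwen \cite{vd} constructed, in ZFC, an
example that is basically disconnected instead of extremally disconnected. Woods
\cite{woods} showed that under CH a normal, locally compact $F$-space with only
$2^{\aleph_0}$ bounded continuous real functions is $\sigma$-compact. Watson
\cite{watson} showed that under $V=L$ normal, locally compact spaces are
collectionwise Hausdorff, and that they are paracompact if they are metacompact.
See \cite{dowtall} for later results of this kind. The following theorem needs
neither a covering property nor a restriction on the number of continuous
functions.

\begin{thm}\label{main}
Assume $V=L$. Let $X$ be a normal, locally compact, extremally disconnected
space. If no cardinal less than or equal to the Lindel\"of degree of $X$ is
weakly compact, then $X$ is paracompact.
\end{thm}

The space of Kunen and Parsons has Lindel\"of degree $\theta$, so the bound is
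optimal. Since $V=L$ is consistent with the non-existence of inaccessible
cardinals, we obtain

\begin{corollary}\label{consistent}
If ZFC is consistent, then so is ZFC $+$ GCH $+$ ``every normal, locally
compact, extremally disconnected space is paracompact''.
\end{corollary}

From now on $X$ always denotes a normal, locally compact, extremally disconnected
Hausdorff space. Its compact open sets form a base, and its clopen sets form a
complete Boolean algebra $\Clop(X)$ in which $\bigvee\calU=\cl\bigcup\calU$.
Normality is used in the following form: if a closed set $Z$ is contained in an
open set $U$, then $Z\subseteq b\subseteq U$ for some clopen $b$. Clopen subspaces
inherit all our assumptions on $X$. Recall that $X$ is paracompact if and only if
it has a partition into compact open sets.

\begin{defn}
For a closed set $Z\subseteq X$ let $\ell(Z)$ be the least infinite cardinal
$\nu$ such that $Z$ is covered by at most $\nu$ compact open sets. This is the
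Lindel\"of degree of $Z$. For a clopen set $b$ let $\wl(b)$ be the least infinite
$\nu$ such that $b$ is the supremum of at most $\nu$ compact open sets, and let
$\pi(b)$ be the least infinite $\nu$ such that $b$ has a $\pi$-base of size at
most $\nu$.

For an uncountable cardinal $\rho$ let $H_\rho$ be the closed set of those
$x\in X$ all of whose clopen neighborhoods $b$ satisfy $\pi(b)\geq\rho$.
\end{defn}

A compact open set $d$ meets $H_\rho$ if and only if $\pi(d)\geq\rho$. For clopen
$b$ we have $\wl(b)\leq\wl(X)\leq\pi(X)$, and both $|\Clop(b)|$ and $\ell(b)$ are
at most $2^{\pi(b)}$. At most $\wl(b)$ members of a locally finite family of open
sets meet $b$. In particular, $\ell(b)=\wl(b)$ if $b$ is paracompact.

We use the following consequences of $V=L$. The first three are due to Jensen
\cite{jensen} (for (2) see also \cite{brwe}), and the last is due to Donder
\cite{donder}.

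\begin{thm}\label{Lfacts}
Assume $V=L$.
\begin{enumerate}
\item GCH holds, and $\diamondsuit(E)$ holds for every stationary subset $E$ of a
regular uncountable cardinal.
\item If $\theta$ is regular, uncountable and not weakly compact, then every
stationary subset of $\theta$ has a stationary subset $E$ that does not reflect,
i.e., $E\cap\gamma$ is non-stationary in $\gamma$ for all $\gamma<\theta$ of
uncountable cofinality.
\item If $\kappa$ is singular, then there are clubs $C_\delta\subseteq\delta$ of
size $<\kappa$, for the limit ordinals $\delta<\kappa^+$, such that
$C_\gamma=C_\delta\cap\gamma$ whenever $\gamma<\delta$ is a limit point of
$C_\delta$.
\item Every uniform ultrafilter $q$ on an infinite cardinal $\kappa$ is regular,
i.e., there are $Q_\xi\in q$, $\xi<\kappa$, such that each $\alpha<\kappa$ belongs
to $Q_\xi$ for only finitely many $\xi$.
\end{enumerate}
\end{thm}

For Corollary \ref{consistent}, item (2) is only needed at successor cardinals,
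where it is a familiar consequence of $\square$.

In Section \ref{sec-split} we show that under GCH many compact open sets can be
split by a single clopen set. Splitting sets yield pairs of disjoint closed sets
to which normality can be applied. For spaces of uniform ultrafilters, the
connection between splitting and non-normality was exploited by Be\v slagi\'c and
van Douwen \cite{bevd}. In Section \ref{sec-escape} we use $\diamondsuit$ to
extract locally finite families from long sequences that leave every compact set.
Section \ref{sec-sing} contains two ZFC lemmas on singular cardinals. In Section
\ref{sec-min} we combine these tools to refute a minimal counterexample to Theorem
\ref{main}.

\section{Splitting compact open sets}\label{sec-split}

\begin{defn}
Let $Z\subseteq X$ be closed. A clopen set $s$ {\em splits $d$ on $Z$} if
$d\cap Z$ is empty or meets both $s$ and $X\setminus s$. We call $Z$
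{\em $\nu$-splittable} if for every family of at most $\nu$ compact open sets
there is a clopen set that splits all of them on $Z$.
\end{defn}

\begin{thm}\label{Hsplit}
Assume GCH. If $\nu<\rho$ are infinite cardinals, then $H_\rho$ is
$\nu$-splittable.
\end{thm}

We begin with Boolean algebras. An element $s$ {\em splits} $d$ if $d=0$ or both
$d\wedge s$ and $d-s$ are non-zero. We say that $d$ {\em meets} $s$ if
$d\wedge s\neq0$, and we write $D^+$ for $D\setminus\{0\}$.

Let $\nu$ be an infinite cardinal. A {\em $\nu$-chain} in a complete Boolean
algebra is an increasing sequence $(D_\alpha)_{\alpha<\cf\nu}$ of subalgebras of
size $<\nu$ whose union contains the supremum, and hence the infimum, of every
subset of every $D_\alpha$. Under GCH every set of size $\leq\nu$ is contained in
the union of a $\nu$-chain. For regular $\nu$ this holds because
$\nu^{<\nu}=\nu$. A singular $\nu$ is a strong limit, so that the suprema of
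subsets of $D_\alpha$ can be put into $D_{\alpha+1}$.

The next lemma is a version of Bozeman's theorem \cite{bozeman} that under GCH
density and weak density agree for homogeneous complete Boolean algebras. We give
a proof of the form that we need.

\begin{lemma}\label{bozeman}
Assume GCH. Let $\nu$ be infinite and let $B$ be a complete Boolean algebra such
that for no $b>0$ does $B\restriction b$ have a dense subset of size $\leq\nu$.
Then for every $D\subseteq B$ of size $\leq\nu$ some $s\in B$ splits all elements
of $D$.
\end{lemma}

\begin{proof}
Call $b>0$ {\em good} if some element splits $d\wedge b$ for all $d\in D$. If the
good elements are dense, we obtain $s$ by gluing along a maximal antichain.
Otherwise, passing to a relative algebra, we may assume that there are no good
elements. This remains true when $D$ is enlarged. So let $D$ be the union of a
$\nu$-chain $(D_\alpha)_{\alpha<\cf\nu}$.

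Call $c\in B$ {\em thin} if below every element of $D^+$ there is an element of
$D^+$ disjoint from $c$. The thin elements form an ideal that is disjoint from
$D^+$. This ideal is dense. To see this, let $b>0$. By the assumption on $B$ we
may decrease $b$ so that no element of $D^+$ is below $b$. Let
$\bar b=\bigwedge\{d\in D:b\leq d\}$. Every $d\in D$ that meets $\bar b$ meets
$b$. Since $\bar b$ is not good, there is $d\in D$ with $0<d\wedge\bar b\leq b$.
Now $d\wedge\bar b$ is the infimum of a subset of $D$ and is above no element of
$D^+$. Hence it is thin.

Let $\eta$ be the least cardinal such that $e\leq\bigvee_{\xi<\eta}c_\xi$ for some
$e\in D^+$ and some thin elements $c_\xi$. Fix such $e$ and $c_\xi$, and note that
$\eta$ is infinite.

{\em Claim.} Let $c$ be thin and let $u$ be the supremum of fewer than $\eta$ thin
elements. Then there is a thin $c'\leq-u$ that meets every $d\in D$ which meets
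$c$.

Put $o_\alpha=\bigvee\{d\in D_\alpha:d\wedge c=0\}$ and
$a_\alpha=o_\alpha-\bigvee_{\beta<\alpha}o_\beta$. For $t\in B$ put
$h_\alpha(t)=\bigwedge\{d\in D_\alpha:t\leq d\}$. All these elements are in $D$.
Let $T_\alpha$ be a maximal set of non-zero thin elements $t\leq a_\alpha-u$ for
which the $h_\alpha(t)$ are pairwise disjoint, and let
$c'=\bigvee\bigcup_\alpha T_\alpha$. The elements $a_\alpha\wedge h_\alpha(t)$,
for $\alpha<\cf\nu$ and $t\in T_\alpha$, form an antichain in $D$. Its supremum is
above $c'$, and $c'$ has thin intersection with each of its members. Thus $c'$ is
thin.

Suppose that $d\in D_\gamma$ meets $c$. Then $d-o_\gamma\in D^+$. Since $c$ is
thin, $d-o_\gamma$ meets some $o_\beta$, and so $d$ meets $a_\alpha$ for some
$\alpha>\gamma$. By the minimality of $\eta$ we have $d\wedge a_\alpha\not\leq u$.
Pick a non-zero thin $t\leq(d\wedge a_\alpha)-u$. Then $h_\alpha(t)\leq d$, and by
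maximality $h_\alpha(t)$ meets $h_\alpha(t')$ for some $t'\in T_\alpha$. As
$d\in D_\alpha$, it follows that $d$ meets $t'$. This proves the claim.

Using the claim, we recursively choose pairwise disjoint thin elements
$c_\xi',c_\xi''$, $\xi<\eta$, such that both $c_\xi'$ and $c_\xi''$ meet every
$d\in D$ that meets $c_\xi$. Then $\bigvee_{\xi<\eta}c_\xi'$ splits $d\wedge e$
for all $d\in D$. So $e$ is good, a contradiction.
\end{proof}

A non-empty clopen set $a$ is {\em $\pi$-uniform} if $\pi(b)=\pi(a)$ for all
non-empty clopen $b\subseteq a$. Every non-empty clopen set has a $\pi$-uniform
subset.

\begin{proof}[Proof of Theorem \ref{Hsplit}]
Let $\calD$ be a family of at most $\nu$ compact open sets that meet $H_\rho$. Fix
a maximal disjoint family $\calA$ of $\pi$-uniform sets. For non-empty clopen $d$,
the cardinal $\pi(d)$ is the sum of the $\pi(a)$ over those $a\in\calA$ that meet
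$d$.

For each $a\in\calA$ with $\pi(a)>\nu$, Lemma \ref{bozeman} gives a clopen
$s_a\subseteq a$ that splits $d\cap a$ for all $d\in\calD$. For $d\in\calD$ let
$\calA_d$ be the set of all $a\in\calA$ with $\pi(a)\leq\nu$ that meet $d$. There
is $Q\subseteq\bigcup_{d\in\calD}\calA_d$ such that
$|\calA_d\cap Q|=|\calA_d\setminus Q|=|\calA_d|$ whenever $|\calA_d|>\nu$. Namely,
at stage $\xi$ of a recursion take two unused elements from each $\calA_d$ of size
$>\nu+|\xi|$, and put one of the two into $Q$. Let $s$ be the supremum of $Q$ and
all the $s_a$. Then $\pi(d\cap s)=\pi(d\setminus s)=\pi(d)\geq\rho$ for all
$d\in\calD$.
\end{proof}

We now describe how splitting sets are used. Write $s^0=s$ and
$s^1=X\setminus s$. A sequence $(N_\alpha)_{\alpha<\theta}$ of subsets of $X$
{\em escapes} if for every compact $K\subseteq X$ the set
$\{\alpha:K\cap N_\alpha\neq\emptyset\}$ is bounded in $\theta$. We use the same
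word for sequences of points and for sequences indexed by a subset of $\theta$.

\begin{lemma}\label{triangle}
Let $\theta$ be an infinite cardinal, $Z\subseteq X$ a closed set, and
$(B_\gamma)_{\gamma<\theta}$ an increasing sequence of subalgebras of $\Clop(X)$.
Suppose that $s_\gamma\in B_{\gamma+1}$ splits all compact members of $B_\gamma$
on $Z$.

{\rm a)} If $N$ meets $Z$ and is the intersection of a non-empty family of compact
members of $B_\alpha$, then
$N\cap\bigcap_{\gamma\geq\alpha}s_\gamma^{\varepsilon(\gamma)}$ meets $Z$ for
every $\varepsilon:\theta\to2$.

{\rm b)} If $(N_\alpha)_{\alpha<\theta}$ escapes and
$N_\alpha^i=N_\alpha\cap\bigcap_{\gamma\geq\alpha}s_\gamma^i$, then there is a
clopen set that includes every $N_\alpha^0$ and is disjoint from every
$N_\alpha^1$.
\end{lemma}

\begin{proof}
a) Let $d\in B_\alpha$ be compact and meet $Z$, and let
$\alpha\leq\gamma_1<\dots<\gamma_k$. By induction on $k$, the set
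$d\cap s_{\gamma_1}^{\varepsilon(\gamma_1)}\cap\dots\cap
s_{\gamma_k}^{\varepsilon(\gamma_k)}$ meets $Z$. Now use compactness.

b) Let $A_i=\cl\bigcup_\alpha N_\alpha^i$. If $u$ is compact and open, then there
is $\gamma$ such that $u$ meets $N_\alpha$ only for $\alpha\leq\gamma$, and then
$u\cap A_i\subseteq s_\gamma^i$. Thus $A_0\cap A_1=\emptyset$, and normality
applies.
\end{proof}

\begin{lemma}\label{diagonal}
Let $\mu$ be infinite and $|\Clop(X)|\leq\mu^+$. If the closed set $Z$ is
$\mu$-splittable, then $\ell(Z)\leq\mu$.
\end{lemma}

\begin{proof}
Suppose not. Let $(b_\alpha)_{\alpha<\mu^+}$ enumerate $\Clop(X)$ and let
$X_\alpha$ be the union of the compact $b_\beta$ with $\beta<\alpha$. Choose a
compact open set $a_\alpha$ that meets $Z\setminus X_\alpha$ and is either
contained in $b_\alpha$ or disjoint from it. The sets
$N_\alpha=a_\alpha\setminus X_\alpha$ form an escaping sequence. Recursively
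choose $B_\gamma$ of size $\leq\mu$ and $s_\gamma$ as in Lemma \ref{triangle},
with $a_\gamma,b_\gamma\in B_\gamma$. By part a), all $N_\alpha^i$ are non-empty.
Therefore the clopen set provided by part b) is different from every $b_\alpha$.
\end{proof}

\section{Escaping sequences give locally finite families}\label{sec-escape}

In this section we assume $V=L$, and $\theta$ is a regular uncountable cardinal
that is not weakly compact. The {\em intervals} of a club $C\subseteq\theta$ are
the sets $[\gamma,\gamma')$ where $\gamma$ and $\gamma'$ are consecutive elements
of $C\cup\{0\}$.

\begin{thm}\label{intervals}
Let $\vec R=(R_\alpha)_{\alpha<\theta}$ be an escaping sequence of pairwise
disjoint clopen sets with $\wl(R_\alpha)<\theta$. Then there is a club
$C\subseteq\theta$ such that the sets $\bigcup_{\alpha\in I}R_\alpha$, where $I$
runs through the intervals of $C$, form a locally finite family.
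\end{thm}

Let $S(\vec R)$ be the set of all $\delta<\theta$ of cofinality $\omega$ such that
some compact set meets $R_\alpha$ for cofinally many $\alpha<\delta$. Any club $C$
disjoint from $S(\vec R)$ is as required. For if a compact set meets
$\bigcup_{\alpha\in I}R_\alpha$ for infinitely many intervals $I$, then the
supremum of the first $\omega$ of these intervals is in $C\cap S(\vec R)$. So we
have to show that $S(\vec R)$ is non-stationary. The use of $\diamondsuit$ in the
next lemma follows the pattern of Fleissner \cite{fleissner} and Watson
\cite{watson}.

\begin{lemma}\label{diamond}
Let $\vec R$ be an escaping sequence of pairwise disjoint clopen sets such that
$S(\vec R)$ is stationary. Then there are a stationary $T\subseteq S(\vec R)$ and
pairwise disjoint compact open sets $c_\delta$, $\delta\in T$, such that
$c_\delta$ meets $R_\alpha$ for cofinally many $\alpha<\delta$.
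\end{lemma}

\begin{proof}
Let $E\subseteq S(\vec R)$ be stationary and non-reflecting. For $\delta\in E$ fix
a compact open set $a_\delta$ and an increasing cofinal map
$\eta_\delta:\omega\to\delta$ such that all the sets
$a_{\delta,n}=a_\delta\cap R_{\eta_\delta(n)}$ are non-empty. By
$\diamondsuit(E)$ there are $f_\delta:\delta\to\omega$ such that every
$f:\theta\to\omega$ satisfies $f\restriction\delta=f_\delta$ for stationarily many
$\delta\in E$.

By recursion on $\delta\in E$ we define $\varepsilon_\delta:\omega\to2$. For $i<2$
let
\[U_\delta^i=\bigcup\{a_{\gamma,m}:\gamma\in E\cap\delta,\ m\geq f_\delta(\gamma),\
\varepsilon_\gamma(m)=i\},\]
and let $\varepsilon_\delta(n)=1$ if and only if $a_{\delta,n}$ meets
$U_\delta^0$. Let $P_\delta^i$ be the boundary of the open set
$\bigcup\{a_{\delta,n}:\varepsilon_\delta(n)=i\}$, and let
$A_i=\cl\bigcup_{\delta\in E}P_\delta^i$.

{\em Claim.} $A_0\cap A_1=\emptyset$.

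Let $u$ be compact and open, and let $\gamma<\theta$ be such that $u$ meets
$R_\alpha$ only for $\alpha<\gamma$. Then $u$ meets $P_\delta^i$ only for
$\delta\leq\gamma$. Since $E$ does not reflect, the ladders $\eta_\delta$ with
$\delta\leq\gamma$ have pairwise disjoint tails. (This is the usual induction on
$\gamma$, which at a limit uses a closed cofinal subset of $\gamma$ missing $E$.)
So there is $J\subseteq\gamma$ such that for each $\delta\leq\gamma$ in $E$ and
all but finitely many $n$ we have $\eta_\delta(n)\in J$ if and only if
$\varepsilon_\delta(n)=0$. For $t=\bigvee_{\alpha\in J}R_\alpha$ we get
$u\cap A_i\subseteq t^i$. This proves the claim.

Let $b$ be clopen with $A_i\subseteq b^i$ for $i<2$. By compactness there is
$f:\theta\to\omega$ such that $a_{\delta,n}\subseteq b^{\varepsilon_\delta(n)}$
whenever $\delta\in E$ and $n\geq f(\delta)$. Let
$T=\{\delta\in E:f\restriction\delta=f_\delta\}$. Suppose that $\delta\in T$ and
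$n\geq f(\delta)$. Note that $U_\delta^i\subseteq b^i$. If $a_{\delta,n}$ met
$U_\delta^0$, then it would be contained in $b^1$, which is absurd. Hence
$\varepsilon_\delta(n)=0$ and $a_{\delta,n}\subseteq b^0$, and so $a_{\delta,n}$
misses $U_\delta^1$ as well. It follows that the sets
$c_\delta=\bigvee_{n\geq f(\delta)}a_{\delta,n}$, $\delta\in T$, are pairwise
disjoint.
\end{proof}

\begin{lemma}\label{points}
Let $T\subseteq\theta$, let $c_\alpha$, $\alpha\in T$, be pairwise disjoint clopen
sets, and let $(x_\alpha)_{\alpha\in T}$ be an escaping sequence with
$x_\alpha\in c_\alpha$. Then there are a club $C$ and a locally finite family
$(b_\alpha)_{\alpha\in T\cap C}$ of clopen sets with $x_\alpha\in b_\alpha$.
\end{lemma}

\begin{proof}
The space $Z=\cl\{x_\alpha:\alpha\in T\}$ is normal and locally compact, and the
$x_\alpha$ are isolated in it. It is extremally disconnected, since for
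$J\subseteq T$ the closure of $\{x_\alpha:\alpha\in J\}$ is
$Z\cap\bigvee_{\alpha\in J}c_\alpha$. Let $R_\alpha=\{x_\alpha\}$ for
$\alpha\in T$ and $R_\alpha=\emptyset$ otherwise. If $S(\vec R)$ were stationary,
then Lemma \ref{diamond}, applied to $Z$, would give a one-to-one regressive
function on a stationary set. So there is a club $C$ disjoint from $S(\vec R)$.
Each compact set contains only finitely many $x_\alpha$ with $\alpha\in T\cap C$.
Thus these points form a closed set, and there is a clopen
$b\subseteq\bigcup_{\alpha\in T\cap C}c_\alpha$ containing all of them. Let
$b_\alpha=b\cap c_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intervals}]
Suppose that $S(\vec R)$ is stationary, and let $T$ and $c_\delta$ be as in Lemma
\ref{diamond}. By compactness there are points
\[x_\delta\in c_\delta\cap\bigcap_{\beta<\delta}\ \bigvee_{\beta\leq\alpha<\delta}R_\alpha .\]
Every neighborhood of $x_\delta$ meets $R_\alpha$ for cofinally many
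$\alpha<\delta$. Hence $(x_\delta)_{\delta\in T}$ escapes. Let $C$ and $b_\delta$
be as in Lemma \ref{points}. Each $b_\delta$ meets some $R_\alpha$ with
$\alpha<\delta$. By Fodor's lemma, $\theta$ of them meet the same $R_\alpha$. This
contradicts $\wl(R_\alpha)<\theta$.
\end{proof}

Together with the results of Section \ref{sec-split}, Lemma \ref{points} also
applies to escaping sequences for which no disjoint open neighborhoods are given.

\begin{lemma}\label{noescape}
Suppose that $\wl(X)<\theta=\cf\rho$. For $\alpha<\theta$ let $N_\alpha$ be a set
that meets $H_\rho$ and is the intersection of a non-empty family of fewer than
$\rho$ compact open sets. Then $(N_\alpha)_{\alpha<\theta}$ does not escape.
\end{lemma}

\begin{proof}
Suppose that it does. Using Theorem \ref{Hsplit}, choose $B_\gamma$ of size
$<\rho$ and $s_\gamma$ as in Lemma \ref{triangle} for $Z=H_\rho$, such that
$N_\gamma$ is an intersection of compact members of $B_\gamma$. Let $b$ be the
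clopen set given by part b) of that lemma. By compactness there are a compact
$n_\alpha\in B_\alpha$ including $N_\alpha$ and a finite non-empty
$F_\alpha\subseteq[\alpha,\theta)$ such that
\[n_\alpha^i:=n_\alpha\cap\bigcap_{\gamma\in F_\alpha}s_\gamma^i\subseteq b^i
\qquad(i<2).\]
Choose an unbounded $T\subseteq\theta$ such that $\max F_\beta<\alpha$ whenever
$\beta<\alpha$ are in $T$. For such $\beta$ and $\alpha$, the set
$n_\beta^0\cap n_\alpha$ is a compact member of $B_\alpha$ that is disjoint from
$\bigcap_{\gamma\in F_\alpha}s_\gamma^1$. By Lemma \ref{triangle}\,a) it misses
$H_\rho$, and so $\pi(n_\beta^0\cap n_\alpha)<\rho$. Since $\alpha<\cf\rho$, the
set $r_\alpha=\bigvee_{\beta\in T\cap\alpha}(n_\beta^0\cap n_\alpha)$ satisfies
$\pi(r_\alpha)<\rho$ and therefore misses $H_\rho$.

The sets $c_\alpha=n_\alpha^0\setminus r_\alpha$, $\alpha\in T$, are pairwise
disjoint. By Lemma \ref{triangle}\,a) there are points
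$x_\alpha\in N_\alpha^0\cap H_\rho\subseteq c_\alpha$, and they form an escaping
sequence. After reindexing $T$ by $\theta$, Lemma \ref{points} gives a locally
finite family of $\theta$ non-empty open sets. This contradicts $\wl(X)<\theta$.
\end{proof}

\section{Two lemmas on singular cardinals}\label{sec-sing}

Both lemmas are theorems of ZFC. The first is an instance of Shelah's singular
compactness \cite{shelah}, and we adapt the argument in \cite{hodges}.

\begin{lemma}\label{compactness}
Let $\kappa$ be singular and suppose that every clopen $b$ with $\wl(b)<\kappa$ is
paracompact. Then every union of $\kappa$ compact sets is contained in the union
of at most $\kappa$ pairwise disjoint compact open sets.
\end{lemma}

\begin{proof}
Cover the given set by compact open sets $u_\alpha$, $\alpha<\kappa$. Let
$\tau=\cf\kappa$ and let $(\kappa_i)_{i<\tau}$ be a continuous increasing sequence
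of cardinals with supremum $\kappa$ and $\kappa_0\geq\tau$. By recursion on
$n<\omega$ we define, for all $i<\tau$, clopen sets $Y_i^n$ with
$\wl(Y_i^n)\leq\kappa_i$ and partitions $\calP_i^n$ of $Y_i^n$ into compact open
sets, each enumerated in order type $\leq\kappa_i$.

Let $Y_i^0=\bigvee_{\alpha<\kappa_i}u_\alpha$, with any such partition. Let
$Y_i^{n+1}$ be the supremum of
\begin{itemize}
\item[(i)] the members with index $<\kappa_i$ of all the $\calP_j^n$, $j<\tau$,
and
\item[(ii)] the members of $\calP_{i+1}^n$ that meet $Y_i^n$.
\end{itemize}
These are at most $\kappa_i$ sets, since $\calP_{i+1}^n$ is locally finite. By (i)
we have $Y_i^n\subseteq Y_i^{n+1}$. The difference is paracompact, so we can
choose $\calP_i^{n+1}\supseteq\calP_i^n$.

The set $Y_i=\bigcup_nY_i^n$ is partitioned by $\calP_i=\bigcup_n\calP_i^n$. By
(i), the sequence $(Y_i)_{i<\tau}$ is increasing and $Y_j=\bigcup_{i<j}Y_i$ for
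limit $j$. By (ii), every member of $\calP_{i+1}$ that meets $Y_i$ is contained in
$Y_i$. Hence $Y_0$ and all the sets $Y_{i+1}\setminus Y_i$ have partitions into
compact open sets. Together these partition $\bigcup_{i<\tau}Y_i$.
\end{proof}

\begin{lemma}\label{shrink}
Let $\rho>\wl(X)$ be a cardinal and let $Z$ be a closed set disjoint from
$H_\rho$. If $\rho$ is regular, then $Z$ is contained in a clopen set $b$ with
$\pi(b)<\rho$. If $\rho$ is singular, then $Z$ is covered by $\cf\rho$ such sets.
\end{lemma}

\begin{proof}
Passing to a clopen set that includes $Z$ and misses $H_\rho$, we may assume that
$\pi(d)<\rho$ for all compact open $d\subseteq X$. If $\rho$ is regular, this
gives $\pi(X)<\rho$.

Let $\tau=\cf\rho<\rho$ and let $(\rho_i)_{i<\tau}$ be an increasing sequence of
cardinals with supremum $\rho$ and $\rho_0\geq\wl(X)+\tau$. Let $O_i$ be the union
of all compact open $d$ with $\pi(d)\leq\rho_i$. Since $X=\bigcup_{k<\tau}O_k$, it
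suffices to cover a single $O_k$ as required. Put $\nu=\rho_k$.

We construct an increasing sequence $(\calG_\xi)_{\xi<\nu^+}$ of families of at
most $\nu$ compact open sets, starting with a family $\calG_0$ with dense union
and taking unions at limits. Given $\calG_\xi$, let
\[g_i^\xi=\bigvee\{d\in\calG_\xi:\pi(d)\leq\rho_i\},\qquad
R_j^\xi=g_j^\xi\setminus\bigvee_{i<j}g_i^\xi,\qquad
A_\xi=\cl\bigcup_{j<\tau}\Bigl(R_j^\xi\setminus\bigcup_{i<j}O_i\Bigr).\]
The open set $O_i$ meets only the terms with $j\leq i$ of the last union, and so
$A_\xi\cap O_i\subseteq g_i^\xi$. Hence $A_\xi\subseteq\bigcup_ig_i^\xi$, and there
is a clopen set $b_\xi$ that includes $X\setminus\bigcup_ig_i^\xi$ and misses
$A_\xi$. Then $b_\xi\cap R_j^\xi\subseteq\bigcup_{i<j}O_i$. To obtain
$\calG_{\xi+1}$, add for each $j<\tau$ at most $\nu$ non-empty compact open sets
with supremum $b_\xi\cap R_j^\xi$. Each such set $d$ satisfies $\pi(d)\leq\rho_i$
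for some $i<j$. Therefore
\begin{equation}\tag{$*$}
b_\xi\cap R_j^\xi\subseteq\bigvee_{i<j}g_i^{\xi+1}.
\end{equation}

Now let $a$ be compact and open with $\pi(a)\leq\nu$. For each $i$ the sequence
$(a\cap g_i^\xi)_{\xi<\nu^+}$ increases strictly at most $\nu$ times. So there is
$\xi$ such that $a\cap g_i^\xi=a\cap g_i^{\xi+1}$ for all $i<\tau$. By $(*)$,
$a\cap b_\xi$ misses every $R_j^\xi$. These sets have dense union, and thus
$a\cap b_\xi=\emptyset$ and $a\subseteq\bigcup_ig_i^\xi$. This shows that $O_k$ is
covered by the sets $g_i=\bigvee_{\xi<\nu^+}g_i^\xi$, $i<\tau$. Finally,
$\pi(g_i)\leq\nu^+\cdot\rho_i<\rho$.
\end{proof}

\section{There is no minimal counterexample}\label{sec-min}

Assume $V=L$ and suppose that Theorem \ref{main} fails. Choose a counterexample
$X$ for which $\lambda=\ell(X)$ is minimal and, subject to this, $\kappa=\wl(X)$
is minimal. Then $\kappa\leq\lambda$, the cardinal $\lambda$ is uncountable, and
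the results of Section \ref{sec-escape} apply to every regular uncountable
$\theta\leq\lambda$. We reach a contradiction through a series of lemmas.

Call a closed set $Z\subseteq X$ {\em small} if $\ell(Z)<\lambda$. By minimality,
a clopen set $b$ is paracompact if it is small or if $\wl(b)<\kappa$. This has two
consequences.
\begin{itemize}
\item[(M1)] Every small set $Z$ is contained in a small clopen set, and
$\ell(Z)\leq\kappa$.
\item[(M2)] The supremum of fewer than $\kappa$ compact open sets is small.
\end{itemize}
For (M1), cover $Z$ by fewer than $\lambda$ compact open sets and take a clopen
$b$ between $Z$ and their union. Then $b$ is small, hence paracompact, and so
$\ell(b)=\wl(b)\leq\kappa$. The supremum $b$ in (M2) is compact if $\kappa=\omega$,
and otherwise satisfies $\ell(b)=\wl(b)<\kappa$.

\begin{lemma}\label{step1}
$\kappa<\lambda$.
\end{lemma}

\begin{proof}
Suppose $\kappa=\lambda$. If $\kappa$ is singular, then $X$ is paracompact by
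Lemma \ref{compactness}. If $\kappa$ is regular, cover $X$ by compact open sets
$u_\alpha$, $\alpha<\kappa$. The sets
$R_\alpha=u_\alpha\setminus\bigvee_{\beta<\alpha}u_\beta$ have dense union and
satisfy the assumptions of Theorem \ref{intervals}. Let $C$ be the resulting club.
The sets $b_I=\bigvee_{\alpha\in I}R_\alpha$, for the intervals $I$ of $C$, form a
disjoint, locally finite family with dense union. So they partition $X$. Each
$b_I$ is paracompact since $\wl(b_I)<\kappa$. Again $X$ is paracompact, a
contradiction.
\end{proof}

The next argument is related to Morita's proof \cite{morita} that normality of a
product with a cube implies a covering property. Splitting sets take the place of
the coordinates of the cube.

\begin{lemma}\label{step2}
$\lambda$ is regular.
\end{lemma}

\begin{proof}
Suppose $\tau=\cf\lambda<\lambda$ and let $Z=H_\lambda$.

{\em Claim.} $Z$ is small.

Write a cover of $X$ by $\lambda$ compact open sets as an increasing union
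$\bigcup_{i<\tau}\calU_i$ with $|\calU_i|<\lambda$, and let
$F_i=Z\setminus\bigcup\calU_i$. Using Theorem \ref{Hsplit} and the fact that
$\lambda$ is a strong limit, choose algebras $B_i\supseteq\calU_i$ of size
$<\lambda$ and sets $s_i$, $i<\tau$, as in Lemma \ref{triangle}, with the
following additional property: whenever the supremum $c$ of a subset of $B_i$
meets $F_i$, there is a compact $a\in B_{i+1}$ with $a\subseteq c$ that meets
$F_i$.

Fix $\varepsilon:\tau\to2$ and consider
\[A_\varepsilon=\bigcap_{j<\tau}s_j^{\varepsilon(j)}\qquad\text{and}\qquad
A_\varepsilon'=\bigcup_{i<\tau}\Bigl(F_i\cap\bigcap_{j>i}s_j^{1-\varepsilon(j)}\Bigr).\]
If $x\in A_\varepsilon$ and $x\in u\in\calU_k$, then $u\cap s_k^{\varepsilon(k)}$
is a neighborhood of $x$ that misses $A_\varepsilon'$. So there is a clopen
$b\supseteq A_\varepsilon$ disjoint from $A_\varepsilon'$. Let
$c_i=\bigvee\{e\in B_i:e\subseteq b\}$. For $x$ and $u$ as above, by compactness
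there is a finite $J\subseteq\tau$ with
$u\cap\bigcap_{j\in J}s_j^{\varepsilon(j)}\subseteq b$. Thus the $c_i$ cover
$A_\varepsilon$.

If $c_i$ met $F_i$, then so would some compact $a\subseteq c_i$ in $B_{i+1}$.
Lemma \ref{triangle}\,a), applied to $a\setminus\bigcup\calU_i$ and
$\alpha=i+1$, would then show that $a$ meets $A_\varepsilon'$. But $a\subseteq b$.
Hence $Z\cap c_i\subseteq\bigcup\calU_i$, and $\ell(Z\cap c_i)\leq\kappa$ by (M1).
Since the sets $A_\varepsilon$ cover $X$, we get
$\ell(Z)\leq2^\tau\cdot\kappa<\lambda$. This proves the claim.

Let $b$ be a small clopen set including $Z$. By Lemma \ref{shrink}, $X\setminus b$
is covered by $\tau$ clopen sets $g$ with $\pi(g)<\lambda$. These are small since
$\lambda$ is a strong limit. Now (M1) gives $\ell(X)\leq\tau\cdot\kappa<\lambda$,
a contradiction.
\end{proof}

\begin{lemma}\label{step3}
There is a small clopen set $b$ with $\pi(X\setminus b)<\lambda$.
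\end{lemma}

\begin{proof}
Cover $X$ by compact open sets $u_\alpha$, $\alpha<\lambda$. If $H_\lambda$ is not
small, then there are compact open sets $a_\alpha$ such that
$N_\alpha=a_\alpha\setminus\bigcup_{\beta<\alpha}u_\beta$ meets $H_\lambda$. This
contradicts Lemma \ref{noescape} for $\theta=\rho=\lambda$. So $H_\lambda$ is
contained in a small clopen set $b$, and Lemma \ref{shrink} applies to
$X\setminus b$.
\end{proof}

The space $X\setminus b$ is again a counterexample, and by minimality it has the
same $\lambda$ and $\kappa$. We replace $X$ by it and put $\mu=\pi(X)$. Since
$\mu<\lambda\leq2^\mu$, from now on we have
\[\kappa\leq\mu,\qquad\lambda=\mu^+,\qquad|\Clop(X)|=\lambda.\]
In particular, a closed set that is covered by $\mu$ small sets is small.

\begin{lemma}\label{step4}
$\kappa$ is regular.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is singular. Then $X$ is the supremum of $\cf\kappa$ pairwise
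disjoint clopen sets $b$ with $\wl(b)<\kappa$. Partitioning each of them, we obtain
a family $\calA$ of $\kappa$ pairwise disjoint compact open sets with dense union
such that every compact set meets at most $\cf\kappa$ members of $\calA$. For
countable $Q\subseteq\calA$ the set $\bigvee Q$ is paracompact and hence
$\sigma$-compact.

{\em Claim 1.} Let $Y\supseteq\bigcup\calA$ have a partition $\calP$ into at most
$\kappa$ compact open sets. Then there are distinct $d_n\in\calA$ and points
$x_n\in d_n$, $n<\omega$, such that $\{x_n:n<\omega\}$ has compact closure and no
accumulation point in $Y$.

Since $\kappa<\lambda$, there is a compact open $a\not\subseteq Y$. As
$a\cap\bigcup\calA$ is dense in $a$, it is not covered by finitely many members of
$\calP$, whereas every member of $\calA$ is. So we can choose points
$x_n\in a\cap\bigcup\calA$ that lie in distinct members of $\calP$ and in distinct
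members of $\calA$. This proves the claim.

Let $W=\bigcup\{\bigvee Q:Q\in[\calA]^{\leq\aleph_0}\}$. If $\cf\kappa>\omega$,
then $W$ is a union of $\kappa^{\aleph_0}=\kappa$ compact sets. By Lemma
\ref{compactness} it is contained in a set $Y$ as in Claim 1. But the points $x_n$
accumulate in $\bigvee_nd_n\subseteq W$, a contradiction.

So $\cf\kappa=\omega$. Now every compact set meets only countably many members of
$\calA$. Hence $X=W$ and $\lambda=\kappa^{\aleph_0}=\kappa^+$. Fix clubs $C_\delta$
as in Theorem \ref{Lfacts}\,(3), injections $e_\beta:\beta\to\kappa$ for
$\beta<\lambda$, and infinite cardinals $\kappa_n<\kappa$ with supremum $\kappa$.
For limit $\delta<\lambda$ let
\[J(\delta,n)=\bigcup_{\beta\in C_\delta}e_\beta^{-1}[\kappa_n].\]
Then $|J(\delta,n)|<\kappa$ and $\delta=\bigcup_nJ(\delta,n)$. If
$\cf\delta=\omega_1$, then every countable subset of $J(\delta,n)$ is contained in
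$J(\gamma,n)$ for some limit point $\gamma<\delta$ of $C_\delta$.

Let $(b_\alpha)_{\alpha<\lambda}$ enumerate $\Clop(X)$. By recursion on
$\alpha<\lambda$ we choose $Y_\alpha$, $\calP_\alpha$, $d_{\alpha,n}$ and
$x_{\alpha,n}$ as in Claim 1, and we write $Q_\alpha=\{d_{\alpha,n}:n<\omega\}$. By
(M2) and Lemma \ref{compactness} we can arrange that $Y_\alpha$ includes
\begin{itemize}
\item[(i)] $b_\beta$, if $\beta<\alpha$ and $b_\beta$ is compact,
\item[(ii)] $\bigvee Q_\beta$ for $\beta<\alpha$, and
\item[(iii)] $\bigvee\bigcup_{\beta\in J(\gamma,n)}Q_\beta$ for all limit
$\gamma\leq\alpha$ and all $n<\omega$.
\end{itemize}
Passing to a subsequence at stage $\alpha$, we also arrange that $b_\alpha$
contains all or none of the points $x_{\alpha,n}$. Note that $Q_\alpha\cap Q$ is
finite whenever $Q\subseteq\calA$ and $\bigvee Q\subseteq Y_\alpha$. In particular,
by (ii) the $Q_\alpha$ are almost disjoint.

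{\em Claim 2.} For countable $Q\subseteq\calA$ there are only countably many
$\alpha$ such that $Q_\alpha\cap Q$ is infinite.

Otherwise let $\Gamma$ consist of the first $\omega_1$ such $\alpha$, and let
$\delta=\sup\Gamma$. For some $n$ the set $\Gamma'=\Gamma\cap J(\delta,n)$ is
cofinal in $\delta$. Choose a countable $\Gamma_0\subseteq\Gamma'$ with
$Q\cap\bigcup_{\beta\in\Gamma'}Q_\beta\subseteq\bigcup_{\beta\in\Gamma_0}Q_\beta$
and a limit $\gamma<\delta$ with $\Gamma_0\subseteq J(\gamma,n)$. For
$\alpha\in\Gamma'$ above $\gamma$ we have
$Q_\alpha\cap Q\subseteq\bigcup_{\beta\in J(\gamma,n)}Q_\beta$. By (iii),
$Q_\alpha\cap Q$ is finite. This contradiction proves the claim.

{\em Claim 3.} For every $\gamma<\lambda$ the sets $Q_\alpha$, $\alpha<\gamma$,
have pairwise disjoint cofinite subsets.

Join two members of $\calA$ by an edge if they meet a common member of
$\calP_\gamma$. Each member of $\calA$ meets finitely many members of
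$\calP_\gamma$, and each of these meets countably many members of $\calA$. So the
components of this graph are countable. For $\alpha<\gamma$, the closure of
$\{x_{\alpha,n}:n<\omega\}$ is a compact subset of $Y_\gamma$ by (ii). Hence
$Q_\alpha$ meets only finitely many components. By Claim 2, on each component the
infinite traces of the $Q_\alpha$ form a countable almost disjoint family, which
can be made disjoint by removing a finite set from each member. Doing this on all
components and discarding the finite traces proves the claim.

For $i<2$ let $P_\alpha^i$ be the set of accumulation points of
$\{x_{\alpha,2n+i}:n<\omega\}$, and let $A_i=\cl\bigcup_{\alpha<\lambda}P_\alpha^i$.
If $b_\beta$ is compact, then by (i) it meets $P_\alpha^i$ only for
$\alpha\leq\beta$. By Claim 3 there is $Q\subseteq\calA$ that contains almost all
$d_{\alpha,2n}$ and only finitely many $d_{\alpha,2n+1}$, for each
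$\alpha\leq\beta$. For $t=\bigvee Q$ we get $b_\beta\cap A_i\subseteq t^i$.
Therefore $A_0$ and $A_1$ are disjoint, and some $b_\alpha$ separates them. But the
non-empty sets $P_\alpha^0$ and $P_\alpha^1$ lie on the same side of $b_\alpha$.
\end{proof}

Let $\tau=\cf\mu$. Lemma \ref{step4} shows that $\kappa<\mu$ if $\mu$ is singular.
We record one more criterion for smallness.
\begin{itemize}
\item[(M3)] If $\kappa<\mu$, $Z$ is closed and $Z\cap H_\mu$ is small, then $Z$ is
small.
\end{itemize}
Indeed, let $b\supseteq Z\cap H_\mu$ be small and clopen. By Lemma \ref{shrink},
$Z\setminus b$ is covered by at most $\tau$ clopen sets $g$ with $\pi(g)<\mu$, and
$\ell(g)\leq2^{\pi(g)}\leq\mu$.

If $\calA$ is a disjoint family of clopen sets with dense union and $x\in X$, then
\[q_x=\{Q\subseteq\calA:x\in\textstyle\bigvee Q\}\]
is an ultrafilter on $\calA$. A function $f$ with values in $\tau$ is {\em
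unbounded modulo} an ultrafilter $q$ on its domain if $\{a:f(a)\leq i\}\notin q$
for all $i<\tau$. Donder's theorem is used in the following form.
\begin{itemize}
\item[(U)] If $q$ is a uniform ultrafilter on a cardinal $\sigma\geq\tau$, then
there is $r:\sigma\to\tau$, unbounded modulo $q$, with $r(0)=0$ and
$r(\alpha)<\alpha$ for $\alpha>0$.
\end{itemize}
To see this, let $Q_\xi$ be as in Theorem \ref{Lfacts}\,(4) and let $r(\alpha)$ be
the maximum of $\{0\}\cup\{\xi<\min(\alpha,\tau):\alpha\in Q_\xi\}$.

\begin{lemma}\label{step5}
Let $(g_i)_{i<\tau}$ be an increasing sequence of clopen sets with dense union.
Then $Z=X\setminus\bigcup_{i<\tau}g_i$ is small.
\end{lemma}

\begin{proof}
Choose a disjoint family $\calA$ of $\pi$-uniform sets with dense union such that
every $a\in\calA$ is contained in $g_{i}\setminus\bigvee_{j<i}g_j$ for some
$i=i(a)$. Then $|\calA|\leq\mu$, and for $x\in Z$ the function $a\mapsto i(a)$ is
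unbounded modulo $q_x$. For compact open $d$ let $\calA_d$ be the set of members
of $\calA$ that meet $d$.

Let $Z_*$ be the closed set of all $x\in X$ such that every element of $q_x$ has
size $\mu$. By compactness, $d$ meets $Z_*$ if and only if $|\calA_d|=\mu$. Given
$\mu$ such sets $d$, a recursion of length $\mu$ produces $Q\subseteq\calA$ with
$|\calA_d\cap Q|=|\calA_d\setminus Q|=\mu$ for all of them, and $\bigvee Q$ splits
them on $Z_*$. So $Z_*$ is small by Lemma \ref{diagonal}. If $\mu$ is regular,
then $Z\subseteq Z_*$ and we are done.

Let $\mu$ be singular and let $(\mu_i)_{i<\tau}$ be an increasing sequence of
infinite cardinals with supremum $\mu$. Call $k:\calA\to\tau$ {\em suitable} if
$\pi(a)>\mu_{k(a)}$ whenever $k(a)>0$. Let $Z_k$ be the closed set of all $x\in X$
such that $k$ is unbounded modulo $q_x$.

{\em Claim.} If $k$ is suitable, then $Z_k$ is small.

A compact open set $d$ meets $Z_k$ if and only if $k[\calA_d]$ is unbounded in
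$\tau$. Write a given family of at most $\mu$ compact open sets as an increasing
union $\bigcup_{i<\tau}\calD_i$ with $|\calD_i|\leq\mu_i$. For each $a$ with
$k(a)>0$, Lemma \ref{bozeman} gives a clopen $s_a\subseteq a$ that splits $d\cap a$
for all $d\in\calD_{k(a)}$. The supremum of the $s_a$ splits the whole family on
$Z_k$. So the claim follows from Lemma \ref{diagonal}.

Let $j(a)=\min(\{i(a)\}\cup\{i<\tau:\pi(a)\leq\mu_i\})$. Suppose that
$x\in(Z\cap H_\mu)\setminus Z_*$, and pick $Q\in q_x$ of size $<\mu$. For $i<\tau$
the set $b=\bigvee\{a\in Q:\pi(a)\leq\mu_i\}$ satisfies $\pi(b)<\mu$ and so does
not contain $x$. It follows that $j$ is unbounded modulo $q_x$. Thus $j$ maps
$q_x$ to a uniform ultrafilter on $\tau$. If $r:\tau\to\tau$ is as in (U) for this
ultrafilter, then $r\circ j$ is suitable and $x\in Z_{r\circ j}$. There are only
$2^\tau<\mu$ functions $r$. Hence $Z\cap H_\mu$ is small, and so is $Z$ by (M3).
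\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $X$ is covered by $\mu$ small sets, which contradicts
$\ell(X)=\mu^+$.

{\em Case 1:} $\tau\leq\kappa$.

Let $\calA=\{d_\alpha:\alpha<\kappa\}$ be a disjoint family of non-empty compact
open sets with dense union, and regard each $q_x$ as an ultrafilter on $\kappa$.
If $q_x$ is not uniform, then by Lemma \ref{step4} the point $x$ lies in one of the
sets $\bigvee_{\alpha<\beta}d_\alpha$, $\beta<\kappa$. These are small by (M2).

For $f:\kappa\to\tau$ let $Z_f$ be the set of all $x$ such that $f$ is unbounded
modulo $q_x$. It is small by Lemma \ref{step5}, applied to
$g_i=\bigvee\{d_\alpha:f(\alpha)\leq i\}$. If $\mu$ is regular, then
$\tau=\kappa=\mu$, and every $x$ with uniform $q_x$ lies in $Z_{\mathrm{id}}$. If
$\mu$ is singular, then by (U) every such $x$ lies in some $Z_f$, and there are
only $2^\kappa<\mu$ functions $f$.

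{\em Case 2:} $\kappa<\tau$.

Let $(D_i)_{i<\tau}$ be a $\mu$-chain in $\Clop(X)$ whose union $D$ includes a
$\pi$-base. For $x\in X$ let
\[G_i(x)=\bigcap\{d\in D_i:x\in d\}\qquad\text{and}\qquad
G(x)=\bigcap_{i<\tau}G_i(x).\]
Since $2^{|D_i|}\leq\mu$, there are at most $\mu$ sets of the form $G_i(x)$. So it
suffices to show that for every $x$ some $G_i(x)$ is small.

We first show that $G(x)$ is small. Let $a$ be a compact open neighborhood of $x$
and put
\[g_i'=\bigvee\{d\in D_i:d\subseteq a\},\qquad
g_i=g_i'\cup\bigvee\{d\in D_i:d\cap a=\emptyset\}.\]
These sets belong to $D$, and the $g_i$ increase and have dense union. If $x\in g_i$
for some $i$, then $x\in g_i'$ and $G(x)\subseteq g_i'\subseteq a$. Otherwise $G(x)$
is disjoint from all the $g_i$, and Lemma \ref{step5} applies.

By (M1) there is a small clopen $b\supseteq G(x)$. By compactness, the decreasing
sequence $(G_i(x)\setminus b)_{i<\tau}$ escapes. If all its terms met $H_\mu$, we
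could intersect them with suitable compact open sets and contradict Lemma
\ref{noescape} for $\theta=\tau$ and $\rho=\mu$. Hence
$G_i(x)\cap H_\mu\subseteq b$ for some $i$, and $G_i(x)$ is small by (M3). This
completes the proof.
\end{proof}

\section{Conclusion}

By Theorem \ref{main} and the result of Kunen and Parsons, in $L$ a normal, locally
compact, extremally disconnected space that is not paracompact exists exactly when
there is a weakly compact cardinal. In that case the first weakly compact cardinal
is the least Lindel\"of degree of such a space. So the existence of an example is
not provable in ZFC, and it is independent of ZFC if a weakly compact cardinal is
consistent. Van Douwen's space shows that extremal disconnectedness cannot be
weakened to basic disconnectedness.

We mention two consequences of $V=L$ and the absence of weakly compact cardinals.
First, the absolute of a locally compact space $Y$ is normal if and only if $Y$ is
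paracompact. This is because the absolute is a locally compact, extremally
disconnected perfect preimage of $Y$. Second, if $p$ is a non-isolated point of any
compact extremally disconnected space $K$, then $K\setminus\{p\}$ is not normal.
Otherwise $K\setminus\{p\}$ would have an infinite partition into compact open
sets, and two infinite halves of this partition would give disjoint open sets that
both have $p$ in their closure.

Our proof uses $\diamondsuit$, non-reflecting stationary sets, $\square$ and the
regularity of ultrafilters, in addition to GCH. We do not know whether GCH and the
absence of inaccessible cardinals already imply that all normal, locally compact,
extremally disconnected spaces are paracompact.

\end{document}
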